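\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\tphi}{\tilde\varphi}
\DeclareMathOperator{\diag}{diag}

\title{Inverse scattering for topological waveguides\\ from the phase of the protected mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
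We study inverse scattering for a two-dimensional Dirac operator with an odd confining domain wall and a smooth, compactly supported Hermitian perturbation of arbitrary size. Below the first threshold only the topologically protected mode propagates, and the scattering matrix is a single phase. We identify the perturbations for which this phase vanishes identically. For all others, we prove that the phase on an arbitrarily short energy interval determines the electric potential and the magnetic field, up to translations along the interface and two reflections. It determines the mass perturbation up to a finite-dimensional ambiguity, which disappears under an explicit generic condition. We deduce that every perturbation is determined up to gauge by the scattering matrix on any one interval of sufficiently large energies.
\end{abstract}
\textbf{keywords:} topological insulators, Dirac operator, edge mode, waveguide, inverse scattering, global uniqueness

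\section{Introduction}

The subject of this paper is the recovery of a defect in the interface between two topological insulators from the waves that the interface guides. The model is the Dirac Hamiltonian
\begin{equation}\label{eq:H}
H=H_0+V,\qquad H_0=D_x\sigma_3-D_y\sigma_2+m(y)\sigma_1,\qquad V=\sum_{j=0}^3v_j(x,y)\sigma_j,
\end{equation}
on $L^2(\R^2;\C^2)$. Here $D=-i\partial$, $\sigma_0=I_2$, and $\sigma_{1,2,3}$ are the Pauli matrices. The domain wall $m$ is smooth, real and odd, with $m\to+\infty$ and $m'=o(m^2)$ as $y\to+\infty$. The main example is $m(y)=y$. A \emph{potential} always means a matrix $V$ with coefficients $v_j\in C_c^\infty(\R^2;\R)$. We call $v_0$ the electric potential, $v_1$ the mass perturbation, and
\[
B=\partial_xv_2+\partial_yv_3
\]
the magnetic field.

The forward theory is due to Chen and Bal \cite{CB}. At energy $E$, finitely many modes propagate, and $V$ couples them through a unitary matrix $S(E)$. In an interval around $E=0$, which we call the gap, the only one is the protected mode. It has no counter-propagating partner, so it is fully transmitted and $S(E)$ reduces to a number $t(E)$ of modulus one. Drouot \cite{Dr} has shown that perfect transmission persists for bent interfaces. We ask how much of $V$ is encoded in the phase of $t$.

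\medskip
The inverse problem for \eqref{eq:H} was introduced by Bal, Wang and Wang \cite{BWW} for $m(y)=y$. They observed that $S$ is gauge invariant and showed that its linearization at $V=0$ determines $v_0$, $v_1$ and $B$. For the nonlinear problem they obtained uniqueness for small scalar potentials in a finite-dimensional space. For second-order equations in waveguides, global uniqueness from all propagating modes at all energies was proved by Eskin, Ralston and Yamamoto \cite{ERY} and by Isozaki, Kurylev and Lassas \cite{IKL}. For Dirac operators without a confining wall, uniqueness is known from boundary Cauchy data \cite{AGTU} and from high-energy scattering in all directions \cite{Ito,Jung}. These global results all use infinitely many incoming and outgoing waves.

The linearized problem suggests that low energies are of little use. In the gap, the linearization of $t$ sees a single integral of $V$, and the linearized inversion in \cite{BWW} needs arbitrarily high energies. The nonlinear problem turns out to behave very differently. We prove that the one function $t$, known on any interval, determines a generic potential of any size up to the symmetries of $H_0$. For the scalar potentials of \cite{BWW}, no genericity is needed. We also prove that every Hermitian potential is determined up to gauge by finitely many modes on a bounded energy interval. In particular, the nonlinear scattering map is injective modulo gauge.

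The proof has three steps. Continuing $t$ around the thresholds produces ratios of principal minors of $S$. This is a classical feature of multichannel scattering \cite{Ne}; see \cite{Ch} for cylinders. At high energy these ratios involve only the left-moving modes, and they yield the triple products of the entries of a formal transmission operator. Here we borrow ideas from the study of matrices with equal principal minors \cite{HL,Lo,Ma}. Finally, the triple products give the bispectrum of an exponentiated X-ray transform of $V$. A bispectrum determines a compactly supported function up to a shift \cite{YI,JK}, and we show that the shifts for different directions come from one translation. The versions of these facts that we need are proved below.

Section~\ref{sec:forward} defines the scattering data and Section~\ref{sec:main} states the results. Sections~\ref{sec:high}--\ref{sec:proofs} contain the proofs, and Section~\ref{sec:concl} lists what remains open. The construction of the high-energy expansion is given in the appendix.

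\section{Forward and inverse scattering problem}\label{sec:forward}

\paragraph{Spectral decomposition.}
With $\fa=\partial_y+m$, we write
\[
H_0=\begin{pmatrix}D_x&\fa\\ \fa^*&-D_x\end{pmatrix},\qquad
V=\begin{pmatrix}p&b\\ \bar b&q\end{pmatrix},\qquad p=v_0+v_3,\quad q=v_0-v_3,\quad b=v_1-iv_2 .
\]
The operator $L=\fa^*\fa=-\partial_y^2+m^2-m'$ has simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$. Its real orthonormal eigenfunctions $\varphi_n$ have parity $(-1)^n$. The functions $\tphi_n=\lambda_n^{-1/2}\fa\varphi_n$, $n\ge1$, form an orthonormal eigenbasis of $\fa\fa^*$. The ground states $\varphi_0$ and $\tphi_1$ have no zeros. The gap is the interval $(-\sqrt{\lambda_1},\sqrt{\lambda_1})$. For $m(y)=y$ we have $\lambda_n=2n$.

Let $c_\pm(y,\lambda)$ be the even and odd solutions of $Lc=\lambda c$ with $c_+(0)=c_-'(0)=1$. Let $\cO$ be the ring of entire functions of $\lambda$ that are bounded by $Ce^{C|\lambda|^{1/2}}$ for some $C$. We use three standard facts.
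\begin{enumerate}[(F1)]
\item The functions $\partial_y^jc_\pm(y,\cdot)$ belong to $\cO$, locally uniformly in $y$. For $e_\eta=(c_++i\eta c_-)(\cdot,\eta^2)$, we have $\partial_y^je_\eta=(i\eta)^j(e^{i\eta y}+o(1))$ locally uniformly as $\eta\to+\infty$.
\item If $f\in\cO$ vanishes at $\lambda_n$ for all large $n$ of one parity, then $f=0$. Indeed, by Dirichlet bracketing on $[0,Y]$, at least $(Y/\pi-o(1))\sqrt\Lambda$ of these points lie below $\Lambda$, for every $Y$. By Jensen's formula, a nonzero $f$ has only $O(\sqrt\Lambda)$ zeros there.
\item $\tphi_n\to0$ in $L^2_{\rm loc}$. Indeed, by (F1) for $\fa\fa^*$, the mass of $\tphi_n$ is asymptotically equidistributed on each interval $[-Y,Y]$.
\end{enumerate}

\paragraph{Scattering matrix.}
For $\operatorname{Im}E>0$, let $k_n=(E^2-\lambda_n)^{1/2}$ with $\operatorname{Im}k_n>0$. The left-moving modes ($n\ge0$) and right-moving modes ($n\ge1$) are
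\[
\psi_{n-}=\frac{e^{-ik_nx}}{\sqrt{2k_n(E+k_n)}}\begin{pmatrix}\fa\varphi_n\\(E+k_n)\varphi_n\end{pmatrix},\qquad
\psi_{n+}=\frac{e^{ik_nx}}{\sqrt{2k_n(E+k_n)}}\begin{pmatrix}(E+k_n)\tphi_n\\ \fa^*\tphi_n\end{pmatrix},
\]
where the square root behaves like $2E$ at infinity. The protected mode is $\psi_{0-}=e^{-iEx}(0,\varphi_0)^T$. Separation of variables shows that $R=(H_0-E)^{-1}$ has the kernel
\begin{equation}\label{eq:kernel}
i\sum_n\psi_{n\pm}(x,y)\,\psi_{n\pm}(-x',y')^T\qquad\text{for }\pm(x-x')>0 .
\end{equation}
Set $\psi^\dagger f=\iint\psi(-x,y)^Tf(x,y)\,dx\,dy$. For two channels $\mathsf i,\mathsf j$, each of the form $n\pm$, define
\begin{equation}\label{eq:S}
S_{\mathsf{ij}}(E)=\delta_{\mathsf{ij}}-i\psi_{\mathsf i}^\dagger\cT\psi_{\mathsf j},\qquad \cT=V-V(H-E)^{-1}V,\qquad t=S_{0-,0-}.
\end{equation}
By \eqref{eq:kernel}, these numbers are the outgoing amplitudes of the unique solution of $(H-E)\psi=0$ with $\psi-\psi_{\mathsf j}\in L^2$. For real $E$, the scattering matrix $S(E)$ consists of their boundary values in the channel $0-$ and the channels with $\lambda_n<E^2$. Up to the ordering and normalization of the channels, this is the matrix of \cite{CB,BWW}.

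\paragraph{Continuation around the thresholds.}
Fix $n_0\ge0$ and a finite set $I\subset\N\setminus\{0,n_0\}$. Let $S_I$ be the submatrix of \eqref{eq:S} on the channels $n\pm$, $n\in I$. Let $S_I^\bullet$ be the submatrix that also includes the channel $n_0-$. Throughout, primes refer to a second potential $V'$.

\begin{lemma}\label{lem:mono}
Each entry $S_{\mathsf{ij}}$ continues meromorphically across the real axis away from the thresholds $\pm\sqrt{\lambda_n}$, $n\geq1$. If $S_{n_0-,n_0-}=S'_{n_0-,n_0-}$ on a real interval, then for every $I$,
\begin{equation}\label{eq:mono}
\det S_I^\bullet\,\det S_I'=\det S_I'^{\bullet}\,\det S_I\qquad\text{for }\operatorname{Im}E>0 .
\end{equation}
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty$ equal to $1$ on the support of $V$. Then $\cT=(1+VR\chi)^{-1}V$, and $VR\chi$ is compact. For any $N$, the part of $R$ in the channels $n>N$ is holomorphic outside $\{E\in\R:E^2\ge\lambda_{N+1}\}$. After cutoff, the term $n=0$ of \eqref{eq:kernel} is entire, and the other terms are holomorphic in $(E,k_n)$ for $k_n\neq0$. By the analytic Fredholm theorem, $\cT$ continues meromorphically along every path that avoids this set and the thresholds.

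A small loop around $\sqrt{\lambda_n}$ changes the sign of $k_n$ and of no other $k_l$. By \eqref{eq:kernel}, it subtracts $i\sum_\pm\psi_{n\pm}\psi_{n\pm}^\dagger$ from $R$. Perform one such loop for each $n\in I$, and let $\psi_I$ be the row of the corresponding $2|I|$ modes. Then $1+VR\chi$ is multiplied on the right by $1-i\cT\psi_I\psi_I^\dagger\chi$. Hence $\det S_I\not\equiv0$, and $\cT$ becomes $\cT+i\cT\psi_IS_I^{-1}\psi_I^\dagger\cT$. The entry $S_{n_0-,n_0-}$ therefore becomes the Schur complement $\det S_I^\bullet/\det S_I$. Uniqueness of meromorphic continuation gives \eqref{eq:mono}.
\end{proof}

\paragraph{Inverse scattering problem.}
The following transformations of $V$ come from symmetries of $H_0$. Their effect on $S$ follows from \eqref{eq:kernel} and \eqref{eq:S}.
\begin{enumerate}[(S1)]
\item The gauge transformations $V\mapsto V+(\partial_x\theta)\sigma_3-(\partial_y\theta)\sigma_2$, $\theta\in C_c^\infty(\R^2;\R)$, leave $S$ unchanged \cite[Proposition~2.1]{BWW}.
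\item The translation $V\mapsto V(x-x_0,y)$ multiplies $S_{l-,n-}$ by $e^{i(k_l-k_n)x_0}$.
\item The reflection $V\mapsto\sigma_3V(x,-y)\sigma_3$ multiplies $S_{l-,n-}$ by $(-1)^{l+n}$.
\item The reflection $V\mapsto V(-x,y)^T$ transposes $S$.
\end{enumerate}
By the Poincar\'e lemma, two potentials are gauge equivalent if and only if they have the same $v_0$, $v_1$ and $B$. We call two potentials \emph{congruent} if they are related by a composition of (S1)--(S4). Congruent potentials have the same function $t$. The best one can hope for is therefore to recover $V$ up to gauge from $S$, and up to congruence from $t$.

\section{Main results}\label{sec:main}

Our first theorem uses only the protected mode. We write $J_j=\iint v_j\,dx\,dy$.

\begin{theorem}\label{thm:phase}
Let $V$ be a potential.
\begin{enumerate}[(a)]
\item We have $t\equiv1$ if and only if $v_1=0$ and $B=\partial_yv_0$. Equivalently, $V$ is gauge equivalent to a potential of the form $\diag(p,0)$.
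\item Suppose $t\not\equiv1$. There is a finite-dimensional space $\mathcal F_V\subset C_c^\infty(\R^2;\R)$ with the following property. Every potential $V'$ such that $t'=t$ on a nonempty open interval of the gap is congruent to $V+\mu\sigma_1$ for some $\mu\in\mathcal F_V$.
\item In (b) one can take $\mathcal F_V=\{0\}$, so that $V'$ is congruent to $V$, in each of the following cases:
\[
\text{\rm(i) } J_2\ne0\text{ and }|J_0|\ne|J_3|;\qquad
\text{\rm(ii) } B=0\text{ and }J_0\ne0;\qquad
\text{\rm(iii) } B=0\text{ and }v_0=0 .
\]
\end{enumerate}
\end{theorem}

Thus a nontrivial phase always determines $v_0$ and $B$ up to the symmetries. Condition (i) is open and dense. Case (iii) covers all local deformations of the wall. In each case the competitor $V'$ is an arbitrary Hermitian potential.

\begin{corollary}\label{cor:scalar}
Let $V=v\sigma_0$ and $V'=v'\sigma_0$ be scalar potentials with $t=t'$ on an interval of the gap. Then $v'(x,y)=v(\pm x+x_0,\pm y)$ for some $x_0\in\R$ and some choice of the two signs. More generally, two potentials with $v_1=v_1'=0$ and $t=t'\not\equiv1$ are congruent.
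\end{corollary}
\begin{proof}
Congruence preserves the condition $v_1=0$, so $\mu=0$ in (b). If $t\equiv1$ for a scalar potential, then (a) gives $\partial_yv=0$, and hence $v=0$.
\end{proof}

With finitely many additional modes, all exceptions disappear.

\begin{theorem}\label{thm:window}
For every potential $V$ there is an integer $N$ with the following property. If $V'$ is any potential and $S'(E)=S(E)$ on some nonempty open subinterval of $\{E\in\R:E^2>\lambda_N\}$, then $V'$ is gauge equivalent to $V$.
\end{theorem}

\section{High-energy expansion}\label{sec:high}

We let $E\to\infty$ along the half-line $\operatorname{Im}E=1$, $\operatorname{Re}E>0$, and set $h=1/E$.

\paragraph{Formal operators.}
Consider formal series $A=\sum_{j\ge0}h^jA_j$ of differential operators in $y$ with smooth coefficients. In adjoints, $h$ is treated as real. We write $A\in\cL^\ell$ if $A_j$ has order at most $j-\ell$ for all $j$, where negative order means $A_j=0$. We write $A\in\cL^\ell_c$ if, in addition, all coefficients are supported in one compact set. If $a_j(y)$ is the coefficient of $D_y^{j-\ell}$ in $A_j$, the symbol of $A$ is the formal series
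\[
\sigma^\ell(A)=\sum_ja_j(y)\vartheta^{j-\ell}.
\]
It vanishes exactly when $A\in\cL^{\ell+1}$. The \emph{level} of $A\ne0$ is the largest $\ell$ with $A\in\cL^\ell$. We have $\cL^\ell\cL^{\ell'}\subset\cL^{\ell+\ell'}$, and symbols multiply. Commutators belong to $\cL^{\ell+\ell'+1}$ and have the symbol $-i(\partial_\vartheta\sigma\,\partial_y\sigma'-\partial_y\sigma\,\partial_\vartheta\sigma')$. Adjoints have conjugate symbols. We often replace $\vartheta$ by the formal variable $\rho$, where
\[
\rho=\frac{\vartheta}{\sqrt{1-\vartheta^2}},\qquad s=\sqrt{1+\rho^2}.
\]

\paragraph{Ray transforms.}
For a potential $V$ and a real $\mu\in C_c^\infty$, let $\nu=\mu\,(2m+2v_1+\mu)$ and define
\[
\Phi(y,\rho)=\int(sv_0-v_3-\rho v_2)(x,y-\rho x)\,dx,\qquad
\Psi(y,\rho)=\frac s2\int(\nu-s\,\partial_y\mu)(x,y-\rho x)\,dx .
\]
We identify these functions with their Taylor series at $\rho=0$. Their Fourier transforms in $y$, with the convention $\hat f(\kappa)=\int e^{-i\kappa y}f\,dy$, are
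\begin{equation}\label{eq:slice}
\hat\Phi=s\hat v_0-\hat v_3-\rho\hat v_2=s\hat v_0-\frac{\hat B}{i\kappa},\qquad
\hat\Psi=\frac s2\,(\hat\nu-i\kappa s\hat\mu).
\end{equation}
On the right, the two-dimensional Fourier transforms are evaluated at $(\kappa\rho,\kappa)$. These expressions are holomorphic on the connected conic $s^2=1+\rho^2$, and so are determined there by their Taylor series. Comparing $s$ with $-s$ shows that
\begin{equation}\label{eq:inj}
\Phi\text{ determines }(v_0,B),\qquad \Psi\text{ determines }(\mu,\nu).
\end{equation}

\begin{proposition}\label{prop:U}
For each potential $V$ there is a series $U=1+T$ with $T\in\cL^0_c$ and $U^*U=1$ that has the following properties.
\begin{enumerate}[(a)]
\item For fixed $l$ and $n$, the entry $S_{l-,n-}$ has the asymptotic expansion $U_{ln}:=\langle\varphi_l,U\varphi_n\rangle$. The entries $S_{l\pm,n\mp}$ are $O(h^\infty)$, and $S_{l+,n+}\to\int\tphi_l\,e^{-i\int p\,dx}\tphi_n\,dy$.
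\item $\sigma^0(U)=e^{-i\Phi}$.
\item If $V'=V+\mu\sigma_1$, then $U'-U\in\cL^1_c$ and $\sigma^1(U'-U)=-ie^{-i\Phi}\Psi$. Each coefficient of each $U'_{ln}$ is a polynomial function of $\mu$.
\item If $U_{00}=1$, then $v_1=0$ and $B=\partial_yv_0$. If in addition $S_{1+,1+}\equiv1$, then $V$ is gauge equivalent to $0$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app}. The entries $U_{ln}$ determine $U$, since the $\varphi_n$ form a basis. Let $\Pi$ be the reflection $y\mapsto-y$, and let $K^\circ=E\big(1-\sqrt{1-h^2L}\big)$. By (a), the transformations (S1)--(S4) replace $U$, respectively, by
\begin{equation}\label{eq:symU}
U,\qquad e^{-ix_0K^\circ}Ue^{ix_0K^\circ},\qquad \Pi U\Pi,\qquad U^T .
\end{equation}
Conjugation by $e^{ix_0K^\circ}$ preserves levels and replaces $y$ by $y-x_0\rho$ in symbols. This follows from the commutator formula, because $\sigma^{-1}(K^\circ)=1-\sqrt{1-\vartheta^2}$ has derivative $\rho$.

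Since $\Phi$ has compact support in $y$, it is determined by $e^{-i\Phi}$. Hence (b), (c) and \eqref{eq:inj} give
\begin{equation}\label{eq:Uinj}
U'=U\quad\Longleftrightarrow\quad V'\text{ is gauge equivalent to }V .
\end{equation}

\section{From one coefficient to triple products}\label{sec:triple}

We regard $\alpha=(\lambda,\epsilon)\in\C\times\{\pm\}$ as a point of parity $\epsilon$, and write $c_\alpha=c_\epsilon(\cdot,\lambda)$. For $A\in\cL^0_c$, set
\[
A(\alpha_1,\alpha_2)=\int c_{\alpha_1}\,Ac_{\alpha_2}\,dy,\qquad A^\pm=\tfrac12(A\pm\Pi A\Pi).
\]
Only the part $A^{\epsilon_1\epsilon_2}$ contributes to $A(\alpha_1,\alpha_2)$. For fixed parities, $A(\alpha_1,\alpha_2)$ is a series in $h$ whose coefficients are entire and belong to $\cO$ in each variable. We write $\varphi_n=\gamma_nc_{(\lambda_n,(-1)^n)}$ and $w_n=\gamma_n^2>0$.

\begin{lemma}\label{lem:limit}
Let $A\in\cL^\ell_c$ satisfy $\Pi A\Pi=\epsilon_1\epsilon_2A$. For fixed real $\xi_1,\xi_2$, put $\eta_r=\eta+\xi_r$ and $\alpha_r=(\eta_r^2,\epsilon_r)$. Let $\zeta_r=1$ if $\epsilon_r=+$, and $\zeta_r=i\eta_r$ otherwise. Then
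\[
2\bar\zeta_1\zeta_2\,\eta^{\ell-j}A_j(\alpha_1,\alpha_2)\longrightarrow\hat a_j(\xi_1-\xi_2)\qquad\text{as }\eta\to+\infty .
\]
In particular, if $A\ne0$, then $A(\alpha_1,\alpha_2)$ does not vanish identically for these parities.
\end{lemma}
\begin{proof}
We have $2\zeta_rc_{\alpha_r}=e_{\eta_r}+\epsilon_r\Pi e_{\eta_r}$. By (F1), each of the two diagonal terms in the resulting pairing equals $\eta^{j-\ell}(\hat a_j(\xi_1-\xi_2)+o(1))$. The two cross terms are $o(\eta^{j-\ell})$ by the Riemann--Lebesgue lemma.
\end{proof}

The next lemma lets us pass from distinct large eigenvalues to coinciding ones.

\begin{lemma}\label{lem:sample}
For each parity there is a set $\mathcal N$ of integers of that parity with two properties.
\begin{enumerate}[(a)]
\item If $F\in\cO[z]$ vanishes at $(\lambda_n,w_n)$ for all large $n$ of that parity, then it vanishes there for all $n\in\mathcal N$.
\item If $f\in\cO$ vanishes at $\lambda_n$ for all $n\in\mathcal N$, then $f=0$.
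\end{enumerate}
\end{lemma}
\begin{proof}
The polynomials $F$ in (a) form an ideal. If it is zero, take all integers of the given parity and use (F2). Otherwise let $F_0$ be a nonzero element of least degree, with leading coefficient $f_0$. Let $\mathcal N$ consist of the $n$ of that parity with $F_0(\lambda_n,w_n)=0$ and $f_0(\lambda_n)\ne0$.

For $F$ in the ideal, division gives $f_0^kF=F_0F_1+F_2$ with $\deg F_2<\deg F_0$. The remainder lies in the ideal, so it is zero. This proves (a). For (b), apply (F2) to $ff_0$.
\end{proof}

Define the cyclic products
\[
C_2(\alpha_1,\alpha_2)=T(\alpha_1,\alpha_2)T(\alpha_2,\alpha_1),\qquad
C_3(\alpha_1,\alpha_2,\alpha_3)=T(\alpha_1,\alpha_2)T(\alpha_2,\alpha_3)T(\alpha_3,\alpha_1).
\]
By \eqref{eq:symU}, they are invariant under (S1)--(S3), while (S4) reverses the order of the points.

\begin{proposition}\label{prop:cyc}
Suppose that $S_{n_0-,n_0-}=S'_{n_0-,n_0-}$ on an interval and that $U_{n_0n_0}\neq1$. Then $T^+$ and $T'^+$ are nonzero, and $T^-=0$ if and only if $T'^-=0$. After applying (S4) to $V'$ if necessary,
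\[
C_2'(\alpha_1,\alpha_2)=C_2(\alpha_1,\alpha_2),\qquad C_3'(\alpha_1,\alpha_2,\alpha_3)=C_3(\alpha_1,\alpha_2,\alpha_3)
\]
for all $\alpha_1,\alpha_2$ of parity $\epsilon=(-1)^{n_0}$ and all $\alpha_3$.
\end{proposition}
\begin{proof}
Let $\alpha_0=(\lambda_{n_0},\epsilon)$. The hypotheses give $T'(\alpha_0,\alpha_0)=T(\alpha_0,\alpha_0)\ne0$, so $T^+$ and $T'^+$ are nonzero.

\emph{Step 1: the right-moving modes cancel.}
By Proposition~\ref{prop:U}(a), both $S_I$ and $S_I^\bullet$ are block diagonal up to $O(h^\infty)$, with the same right-moving block. By (F3), the limit of that block is invertible if $|I|=r$ is fixed and $\min I$ is large enough. The same holds for $V'$. For such $I$, \eqref{eq:mono} implies the identity of formal series
\begin{equation}\label{eq:minors}
\det U_{I\cup\{n_0\}}\det U'_I=\det U'_{I\cup\{n_0\}}\det U_I,\qquad U_I=(U_{ln})_{l,n\in I}.
\end{equation}

\emph{Step 2: the weights become free variables.}
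For points $\alpha_1,\dots,\alpha_r$ and $z=(z_1,\dots,z_r)$, set
\begin{align*}
P(z_0,z)&=\det\big(\delta_{ij}+T(\alpha_i,\alpha_j)z_j\big)_{0\le i,j\le r},\\
G_r&=P(w_{n_0},z)P'(0,z)-P'(w_{n_0},z)P(0,z).
\end{align*}
Identity \eqref{eq:minors} says that $G_r=0$ at $\alpha_i=(\lambda_{n_i},(-1)^{n_i})$, $z_i=w_{n_i}$, whenever $n_1,\dots,n_r$ are large and distinct. Apply Lemma~\ref{lem:sample}(a) to each coefficient of $h$, one pair $(\alpha_i,z_i)$ at a time. It follows that $G_r=0$ whenever each $n_i$ lies in one of the two sets $\mathcal N$. Repetitions are now allowed.

Repeating a point $k$ times has the same effect on $P$ as multiplying its weight by $k$. Hence $G_3$ vanishes for $z_i\in\{w_{n_i},2w_{n_i},3w_{n_i}\}$. It has degree at most two in each $z_i$, so it vanishes for all $z$. By Lemma~\ref{lem:sample}(b), it vanishes for all $\alpha_1,\alpha_2,\alpha_3$. From now on $r=3$. Since $P$ and $P'$ are affine in $z_0$, we obtain
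\begin{equation}\label{eq:PP}
P(z_0,z)P'(0,z)=P'(z_0,z)P(0,z).
\end{equation}

\emph{Step 3: the principal minors agree.}
Give $\alpha_1$ and $\alpha_2$ the parity $\epsilon$. If $T^-=T'^-=0$, give $\alpha_3$ the parity $\epsilon$ as well. Otherwise give it the parity $-\epsilon$; in this step we may then assume $T^-\ne0$, by symmetry. We work over the fraction field of the integral domain of series in $h$ whose coefficients are entire in the three variables.

Join $i$ and $j$ if $C_2(\alpha_i,\alpha_j)\ne0$. The vertex $0$ is joined to $1$ and $2$, because $T(\alpha_0,\alpha_0)\ne0$. The vertex $3$ is joined to $1$ by Lemma~\ref{lem:limit}. The graph is therefore connected, and $P$ involves all four variables.

We claim that $P$ is irreducible. It is affine in each variable, so a factorization would split the variables into two groups. For $i$ and $j$ in different groups, the coefficient of $z_iz_j$ would then give $C_2(\alpha_i,\alpha_j)=0$. This contradicts connectedness.

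Since $P$ does not divide $P(0,z)$, \eqref{eq:PP} shows that it divides $P'$. Both polynomials are affine in each variable and have constant term $1$, so $P'=P$. Thus all principal minors agree. In particular $C_2'=C_2$ on these points, and $T'^-\ne0$ if $T^-\neq0$.

\emph{Step 4: the triple products agree.}
Let $\check C_3$ denote $C_3$ with the order of the points reversed. The minors of order at most three determine $C_3+\check C_3$. They also determine $C_3\check C_3$, which is a product of three factors $C_2$. In an integral domain, this forces $C_3'=C_3$ or $C_3'=\check C_3$. After applying (S4) if necessary, we have $C_3'=C_3$ for the parities chosen in Step~3.

If $T^-=T'^-=0$, the triple products with mixed parities vanish, and we are done. Otherwise let $\alpha_1,\alpha_2,\alpha_3$ have parity $\epsilon$, and let $\alpha$ have parity $-\epsilon$. Then
\[
C_3(\alpha_1,\alpha_2,\alpha)\,C_3(\alpha_2,\alpha_3,\alpha)\,C_3(\alpha_3,\alpha_1,\alpha)
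=C_3(\alpha_1,\alpha_2,\alpha_3)\prod_{i=1}^3C_2(\alpha_i,\alpha).
\]
The last product is nonzero, so $C_3'=C_3$ also holds for equal parities.
\end{proof}

\section{Determination of the potential}\label{sec:proofs}

\paragraph{Rigidity of shifts.}
The bispectrum will leave one unknown shift for each direction of the rays. The following lemma reduces these shifts to a single translation.

\begin{lemma}\label{lem:shift}
Let $\Theta\ne0$ and $\Theta'$ be finite sums of terms $g(\rho,s)\hat u(\kappa\rho,\kappa)$, where $g$ is a real polynomial and $u\in C_c^\infty(\R^2;\R)$. Suppose that $\Theta'=e^{-i\kappa\tau}\Theta$ as formal series in $\rho$, where $\tau\in\C[[\rho]]$ is odd. Then $\tau=x_0\rho$ with $x_0\in\R$.
\end{lemma}
\begin{proof}
Parametrize the conic by $z=s+\rho\in\C\setminus\{0\}$, so that $2\rho=z-z^{-1}$ and $2s=z+z^{-1}$. The Taylor coefficients $\Theta_j,\Theta_j'$ in $\kappa$ are Laurent polynomials in $z$. If $\Theta_j$ is the first nonzero one, then $\Theta'_{j+1}=\Theta_{j+1}-i\tau\Theta_j$. Hence $\tau$ is a rational function of $z$, and the identity holds between analytic functions.

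Fix a real $\kappa\ne0$ with $\Theta(\kappa,\cdot)\not\equiv0$. The function $e^{-i\kappa\tau}=\Theta'/\Theta$ is meromorphic on $\C\setminus\{0\}$, so $\tau$ has no pole there. For $|z|=r\ge1$, both $\log|\Theta|$ and $\log|\Theta'|$ are at most $Cr$. Their means over the circle $|z|=r$ are convex in $\log r$, hence at least $-C(1+\log r)$. The mean of $|\operatorname{Im}\tau|$ is therefore $O(r)$, so $\tau$ has at most a simple pole at infinity.

Oddness means $\tau(1/z)=-\tau(z)$, which leaves only $\tau=x_0\rho$. For real $\kappa$ and $\rho$, changing the sign of $\kappa$ conjugates both $\Theta$ and $\Theta'$. Hence $x_0$ is real.
\end{proof}

\begin{proposition}\label{prop:rec}
Fix $V$ and $n_0$ with $U_{n_0n_0}\ne1$. There is a finite-dimensional space $\mathcal F_V$ such that every $V'$ with $S'_{n_0-,n_0-}=S_{n_0-,n_0-}$ on an interval is congruent to $V+\mu\sigma_1$ for some $\mu\in\mathcal F_V$. In the cases (i)--(iii) of Theorem~\ref{thm:phase}, one can take $\mathcal F_V=\{0\}$.
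\end{proposition}
\begin{proof}
We normalize $V'$ as in Proposition~\ref{prop:cyc}. Let $\ell_\pm$ be the levels of $T^\pm$, and let $f^\pm(\kappa,\rho)$ be the Fourier transforms in $y$ of their symbols at these levels. Define $\ell'_\pm$ and $f'^\pm$ in the same way. If $T^-=0$, then also $T'^-=0$; we set $\ell_-=\infty$ and ignore all statements about the odd parts.

We pass from cyclic products to symbols as follows. Take a product $A(\alpha_1,\alpha_2)A'(\alpha_2,\alpha_3)A''(\alpha_3,\alpha_1)$ in which the three levels add up to $\ell$. Multiply its coefficient of $h^j$ by $8|\zeta_1\zeta_2\zeta_3|^2\eta^{\ell-j}$, and let $\eta\to\infty$. By Lemma~\ref{lem:limit}, the limit is the coefficient of $\vartheta^{j-\ell}$ in the product of the three transformed symbols. Their arguments $\kappa_1,\kappa_2,\kappa_3$ are arbitrary subject to $\kappa_1+\kappa_2+\kappa_3=0$. The same argument applies to products of two factors. A triple product of nonzero symbols is nonzero, so equal triple products have equal total level.

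\emph{Step 1: the leading symbols.}
With all parities equal to $\epsilon$, we obtain $\ell'_+=\ell_+$. The quotient $r=f'^+/f^+$ satisfies
\[
r(\kappa)r(-\kappa)=1,\qquad r(\kappa_1)r(\kappa_2)r(-\kappa_1-\kappa_2)=1 ,
\]
as a formal Laurent series in $\rho$ with meromorphic coefficients. Thus $r(\kappa_1+\kappa_2)=r(\kappa_1)r(\kappa_2)$, and $\partial_\kappa r/r$ is independent of $\kappa$. This logarithmic derivative contains no negative powers of $\rho$. Hence $r=e^{-i\kappa\tau}$ with $\tau\in\C[[\rho]]$. Both $f^+$ and $f'^+$ are even under $(\kappa,\rho)\mapsto(-\kappa,-\rho)$, so $\tau$ is odd.

With mixed parities, we obtain $\ell_-'=\ell_-$, and $f'^-/(rf^-)$ takes reciprocal values at any two points $\kappa_2,\kappa_3$. It is therefore equal to $\pm1$. The reflection (S3) changes the sign of $T'^-$ and preserves $T'^+$. Applying it if necessary, we get
\begin{equation}\label{eq:shifted}
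f'^\pm=e^{-i\kappa\tau}f^\pm .
\end{equation}
So $T$ and $T'$ have the same level, and their leading symbols differ by the substitution $y\mapsto y-\tau$.

\emph{Step 2: the case $\Phi=0$.}
Here the common level is at least one, so $\Phi'=0$. After gauge transformations, $V=v_1\sigma_1$ and $V'=v_1'\sigma_1$, and $v_1\ne0$ since $T\neq0$. Apply Proposition~\ref{prop:U}(c) with the background potential $0$. It gives $\sigma^1(T)=-i\Psi\ne0$ and $\sigma^1(T')=-i\Psi'$, where $\Psi$ and $\Psi'$ are formed with $\mu=v_1$ and $\mu=v_1'$. Thus $\hat\Psi'=e^{-i\kappa\tau}\hat\Psi$. By Lemma~\ref{lem:shift}, a translation of $V'$ makes $\Psi'=\Psi$. Then $v_1'=v_1$ by \eqref{eq:inj}. This settles case (iii).

\emph{Step 3: the electromagnetic field.}
From now on $\Phi\ne0$, so the common level is zero. Then $e^{-i\Phi'(y)}=e^{-i\Phi(y-\tau)}$. Taking logarithmic derivatives in $y$ and using compact support, we find $\hat\Phi'=e^{-i\kappa\tau}\hat\Phi$. By Lemma~\ref{lem:shift}, a translation of $V'$ makes $\tau=0$. By \eqref{eq:inj}, a gauge transformation then makes $V'=V+\mu\sigma_1$.

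\emph{Step 4: the mass.}
Now $f'^\pm=f^\pm$, so $\Delta=T'-T$ satisfies $\Delta^\pm\in\cL_c^{\ell_\pm+1}$. Let $g^\pm$ be the Fourier transform of $\sigma^{\ell_\pm+1}(\Delta^\pm)$, and set $r^\pm=g^\pm/f^\pm$. Write $C_3'-C_3=0$ as a telescoping sum of three products, each containing one factor $\Delta$, and pass to symbols. For $\kappa_1+\kappa_2+\kappa_3=0$ this gives
\[
r^+(\kappa_1)+r^+(\kappa_2)+r^+(\kappa_3)=0,\qquad r^+(\kappa_1)+r^-(\kappa_2)+r^-(\kappa_3)=0 .
\]
Differentiating the first identity shows that $r^+=-i\kappa\tau_1$ for a formal Laurent series $\tau_1(\rho)$. As in Step~1, $\tau_1$ is odd. The second identity then gives $r^-=r^+$.

It follows that $\sigma^1(\Delta^\pm)=-\tau_1\partial_y\sigma^0(T^\pm)$. Indeed, this is what we have just proved if $\ell_\pm=0$, and both sides vanish if $\ell_\pm\ge1$. By Proposition~\ref{prop:U}(b) and (c), we conclude that $\Psi=-\tau_1\partial_y\Phi$, that is,
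\begin{equation}\label{eq:mass}
s\,(\hat\nu-i\kappa s\hat\mu)=-2i\kappa\,\tau_1\hat\Phi .
\end{equation}

Consider all pairs $(\mu,\nu)$ of real test functions that satisfy \eqref{eq:mass} for some odd $\tau_1$, ignoring the relation between $\mu$ and $\nu$. They form a vector space. The map $(\mu,\nu)\mapsto\tau_1$ is linear on it, and is injective by \eqref{eq:inj}. Let $\kappa^j\Phi_j(\rho,s)$ be the first nonzero term in the Taylor series of $\hat\Phi$ in $\kappa$. The coefficient of $\kappa^{j+1}$ in \eqref{eq:mass} shows that $\tau_1\Phi_j$ is a polynomial in $(\rho,s)$ of degree at most $j+2$. The space of pairs is therefore finite-dimensional. We let $\mathcal F_V$ be its projection on the first component.

\emph{Step 5: cases (i) and (ii).}
In both cases $j=0$, and the coefficient of $\kappa$ in \eqref{eq:mass} gives
\[
\frac{\tau_1}{s}=\frac{d_0+d_1s+d_2\rho}{J_0s-J_3-J_2\rho}
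\]
for some constants $d_0,d_1,d_2$. This function is odd in $\rho$ exactly when
\[
(d_0+d_1s)(J_0s-J_3)=-d_2J_2(s^2-1)
\]
as polynomials in $s$. In case (i), the values $s=\pm1$ give $d_0=d_1=0$, and then $d_2=0$. Hence $\tau_1=0$ and $\mu=0$.

In case (ii) we have $\hat\Phi=s\hat v_0$, so $J_2=J_3=0$ and $\tau_1=d\rho$ for a constant $d$. Equation \eqref{eq:mass} becomes $\hat\nu-i\kappa s\hat\mu=-2id\kappa\rho\,\hat v_0$. Comparing $s$ with $-s$ gives $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
If $v_1=0$ and $B=\partial_yv_0$, then $V$ is gauge equivalent to $\diag(2v_0,0)$. This matrix annihilates $\psi_{0-}$, so $t\equiv1$. Conversely, $t\equiv1$ implies $U_{00}=1$, which implies $v_1=0$ and $B=\partial_yv_0$ by Proposition~\ref{prop:U}(d). This proves (a), and it also shows that $U_{00}\ne1$ whenever $t\not\equiv1$. Parts (b) and (c) are then Proposition~\ref{prop:rec} with $n_0=0$.
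\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
If $V$ is gauge equivalent to $0$, then $N=1$ works by Proposition~\ref{prop:U}(d). Otherwise $T\ne0$ by \eqref{eq:Uinj}.

We claim that $U_{n_0n_0}\ne1$ for some $n_0$. If not, the identity $T+T^*+T^*T=0$ gives $\langle\varphi_n,T^*T\varphi_n\rangle=0$ for all $n$. The first nonzero coefficient of $T$ would then annihilate every $\varphi_n$, which is impossible.

Suppose that $S'=S$ on an interval where $E^2>\lambda_N$, with $N\ge n_0$ to be chosen. By Lemma~\ref{lem:mono} and Proposition~\ref{prop:U}(a), we have $U'_{ln}=U_{ln}$ for $l,n\le N$. By Proposition~\ref{prop:rec}, $V'$ is gauge equivalent to a member of one of four families, each parametrized by $(x_0,\mu)\in\R\times\mathcal F_V$. A member is obtained from $V+\mu\sigma_1$ by the translation (S2), followed by none, one or both of the reflections.

On each family, every coefficient of every series $U'_{ln}-U_{ln}$ is a polynomial in $(x_0,\mu)$, by Proposition~\ref{prop:U}(c) and \eqref{eq:symU}. By Hilbert's basis theorem, finitely many of these polynomials generate the same ideal as all of them. Choose $N$ so that, for all four families, such generators occur among the indices $l,n\le N$. This choice depends only on $V$ and $m$. It forces $U'=U$, and \eqref{eq:Uinj} completes the proof.
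\end{proof}

\section{Conclusions}\label{sec:concl}

Topological protection fixes the modulus of the transmission coefficient in the gap, but its phase generically determines the whole perturbation up to congruence. This information enters through the evanescent modes and is lost under linearization. With finitely many further modes, every perturbation is determined up to gauge.

Several questions remain. We have not shown that the ambiguity $\mu\in\mathcal F_V$ is absent for every $V$ with $t\not\equiv1$, and we know no example in which it occurs. The integer $N$ in Theorem~\ref{thm:window} is not effective. The proofs rely on analytic continuation and give no stability estimate. They also use that the wall is odd and confining, so bounded walls would require a different argument.

\appendix
\section{Construction of the high-energy expansion}\label{app}

We prove Proposition~\ref{prop:U}. Put $\fb=\fa+b$ and $\beta=\vartheta/(1+\sqrt{1-\vartheta^2})$. Then
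\[
\vartheta=\frac{2\beta}{1+\beta^2},\qquad \rho=\frac{2\beta}{1-\beta^2},\qquad s=\frac{1+\beta^2}{1-\beta^2}=\frac1{1-\vartheta\beta},\qquad \frac{d\beta}{d\vartheta}=\frac{s(1+\beta^2)}2 .
\]

\paragraph{One-way equation.}
For $\psi=e^{-iEx}(u_1,u_2)^T$, the equation $(H-E)\psi=0$ reads
\begin{equation}\label{eq:sys}
2Eu_1=(D_x+p)u_1+\fb u_2,\qquad D_xu_2=qu_2+\fb^*u_1 .
\end{equation}
It is solved formally by $u_1=Mu_2$ and $D_xu_2=Ku_2$, with $K=q+\fb^*M$, provided that
\begin{equation}\label{eq:ric}
M=\tfrac h2\big(\fb+pM+Mq+(D_xM)+M\fb^*M\big).
\end{equation}
This equation determines $M=M(x)\in\cL^0$ recursively, with $M=\frac h2\fb+O(h^2)$.

Let $k=E\sqrt{1-h^2L}$ and $g=(E+k)^{-1}\in\cL^1$. For $V=0$ the solution is $M^\circ=\fa g$, and $K$ equals $K^\circ=E-k$. We have $\sigma^0(M^\circ)=i\beta$ and $\sigma^1(g)=(1+\beta^2)/2$.

The difference $Y=M-M^\circ$ has coefficients supported in the support of $V$. It satisfies
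\[
Y=\tfrac h2\big(b+pM+Mq+(D_xY)+M\bar bM\big)+\tfrac h2\big(Y\fa^*M+M^\circ\fa^*Y\big).
\]
Induction on the power of $h$ gives $Y\in\cL^1_c$. Taking symbols, with $\sigma^0(h\fa^*)=-i\vartheta$, we find
\begin{equation}\label{eq:Y}
\sigma^1(Y)=\tfrac s2\big(b-\beta^2\bar b+i\beta(p+q)\big).
\end{equation}
Hence $W=K-K^\circ=q+\bar bM+\fa^*Y$ belongs to $\cL_c^0$, and
\begin{equation}\label{eq:W}
\sigma^0(W)=q+i\beta\bar b-i\vartheta\,\sigma^1(Y)=\frac{q+\beta^2p-2\beta v_2}{1-\beta^2}=sv_0-v_3-\rho v_2 .
\end{equation}

\paragraph{The operator $U$.}
Let $Q(x)$ solve
\[
D_xQ=e^{-ixK^\circ}We^{ixK^\circ}Q,\qquad Q=1\ \text{ for }x\gg0 .
\]
The conjugated operator lies in $\cL^0_c$, and its symbol is $\sigma^0(W)(x,y-\rho x)$. Its coefficient of $h^0$ is multiplication by $q$, so the equation is solved order by order by integration in $x$. We obtain $Q-1\in\cL^0_c$, and $Q$ is constant for $x\ll0$. Define
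\[
\Gamma=(1-M^{\circ*}M^\circ)^{1/2}=\Big(\frac{2k}{E+k}\Big)^{1/2},\qquad
U=\Gamma\,Q(-\infty)\,\Gamma^{-1},\qquad
\cE=\begin{pmatrix}M\\1\end{pmatrix}e^{ixK^\circ}Q\,\Gamma^{-1}.
\]
Here $\Gamma=1+O(h^2)$ belongs to $\cL^0$, and $\sigma^0(\Gamma)^2=1-\beta^2$. Thus $U-1\in\cL^0_c$. Integrating the equation for $\sigma^0(Q)$ and using \eqref{eq:W} proves (b).

The operator $\cE$ maps functions of $y$ to formal solutions of \eqref{eq:sys}. Let $\cE^\circ$ be the same operator for $V=0$. For two potentials, \eqref{eq:sys} gives $\partial_x(\cE^*\sigma_3\cE')=-i\cE^*(V'-V)\cE'$. The product $\cE^*\sigma_3\cE'$ equals $-1$ for $x\gg0$ and $-U^*U'$ for $x\ll0$. Therefore
\begin{equation}\label{eq:wr}
U^*U'=1-i\int\cE^*(V'-V)\cE'\,dx .
\end{equation}
Taking $V'=V$ gives $U^*U=1$.

\paragraph{Proof of (a).}
On compact sets, $e^{iEx}\psi_{n-}$ has the expansion $\cE^\circ\varphi_n$, together with all its derivatives. The coefficients of $(\cE-\cE^\circ)\varphi_n$ vanish for $x\gg0$ and for large $|y|$, and they are polynomials in $x$ for $x\ll0$. Truncate this series after the term $h^j$, multiply it by $e^{-iEx}$, and call the result $u$. Since $|e^{-iEx}|=e^x$, the function $u$ lies in the domain of $H$, and
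\[
(H-E)u=-V\psi_{n-}+O(h^j)\qquad\text{in }L^2 .
\]
As $\|(H-E)^{-1}\|\le1$, it follows that $\cT\psi_{n-}=V(\psi_{n-}+u)+O(h^j)$.

Insert this in \eqref{eq:S}. The entry $S_{l-,n-}$ has the expansion
\[
\delta_{ln}-i\int\langle\cE^\circ\varphi_l,V\cE\varphi_n\rangle\,dx ,
\]
which equals $U_{ln}$ by \eqref{eq:wr} for the pair $(0,V)$. In $S_{l+,n-}$, the integrand is $e^{-2iEx}$ times a smooth compactly supported amplitude, so this entry is $O(h^\infty)$.

The map $\psi\mapsto\sigma_1\psi(-x,y)$ exchanges the two directions of propagation. It replaces $(\fa,b,p,q,\varphi_n)$ by $(\fa^*,\bar b,q,p,\tphi_n)$, with $x$ reversed. The same construction then applies to the right-moving modes. Since $U=e^{-i\int q\,dx}+O(h)$, it gives the remaining assertions of (a).

\paragraph{Proof of (c).}
For $V'=V+\mu\sigma_1$, the integrand in \eqref{eq:wr} is $\Gamma^{-1}Q^*e^{-ixK^\circ}Ze^{ixK^\circ}Q'\Gamma^{-1}$, where
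\[
Z=M^*\mu+\mu M'=\mu(M^\circ+M^{\circ*})+[M^{\circ*},\mu]+(Y^*\mu+\mu Y').
\]
We have $M^\circ+M^{\circ*}=mg+gm+[\partial_y,g]$. The last commutator lies in $\cL^2$, because $\sigma^1(g)$ is independent of $y$. The three terms of $Z$ therefore lie in $\cL^1_c$. By the commutator formula and \eqref{eq:Y}, their symbols are
\[
(1+\beta^2)\,m\mu,\qquad -\tfrac s2(1+\beta^2)\,\partial_y\mu,\qquad \tfrac12(1+\beta^2)(v_1+v_1')\,\mu .
\]
Thus $\sigma^1(Z)=\frac12(1+\beta^2)(\nu-s\,\partial_y\mu)$.

The symbol \eqref{eq:W} is real and does not involve $v_1$. Hence $\sigma^0(Q)=\sigma^0(Q')$, and this symbol has modulus one. Dividing by $\sigma^0(\Gamma)^2=1-\beta^2$ and integrating in $x$, we obtain $\sigma^1(U^*U'-1)=-i\Psi$. Multiplication by $U$ gives the formula in (c). Finally, the recursions for $M'$ and $Q'$ are polynomial in $\mu$, because $q'=q$.

\paragraph{Proof of (d).}
At order $h^0$, the condition $U_{00}=1$ reads $\int e^{-i\int q\,dx}\varphi_0^2\,dy=1$. Hence $\int q\,dx\in2\pi\mathbb Z$ for every $y$, and this integral vanishes by continuity and compact support. The gauge function $\theta=\int_{-\infty}^xq$ therefore has compact support, and it reduces us to $q=0$. In that gauge,
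\[
U_{00}=1-\frac{ih}2\int\big(\|\fb\varphi_0\|^2-\|\fa\varphi_0\|^2\big)\,dx+O(h^2)
=1-\frac{ih}2\iint|b|^2\varphi_0^2\,dx\,dy+O(h^2),
\]
since $\fa\varphi_0=0$. So $b=0$ and $V=\diag(p,0)$. This gives $v_1=0$ and $B=\partial_yv_0$.

Suppose in addition that $S_{1+,1+}\equiv1$. The same argument for the right-moving modes provides a gauge in which $p=0$ and
\[
\int\big(\|\fb^*\tphi_1\|^2-\|\fa^*\tphi_1\|^2\big)\,dx=0 .
\]
Since $v_1=0$, the function $b$ is purely imaginary, and the left side equals $\iint|b|^2\tphi_1^2\,dx\,dy$. So $b=0$ in this gauge, which gives $B=-\partial_yv_0$. Together with $B=\partial_yv_0$, this forces $v_0=0$ and $B=0$. \qed

\end{document}
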